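# Constructing Multiplicatively Weighted Voronoi Diagrams via Nearest-Neighbor Probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicatively weighted Voronoi diagram of $n$ planar sites has a size $k$ between $n$ and $\Theta(n^2)$, but known algorithms can take quadratic time even when $k$ is linear. We give output-sensitive algorithms for sites in general position, with two expected time bounds:

1. $k\cdot 2^{O(\sqrt B)}$ for $B$-bit integer coordinates and weights, which is $k^{1+o(1)}$ for polynomially bounded input;
2. $O(n^{2/3+\varepsilon}k^{2/3})$ for arbitrary real input.

Both algorithms locate vertices by nearest-neighbor probes and never test a whole edge against the sites. We prove that a simple non-crossing condition makes such tests unnecessary.

## 1 Introduction

When facilities of unequal strength compete for a territory, as radio transmitters of different power do, a natural model divides distance by strength. The resulting partition of the plane is one of the classical generalized Voronoi diagrams. Its worst-case size is quadratic, but it is often much smaller, and one would like to pay only for the diagram that is actually there.

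Formally, each site $a$ in a planar set $S$ of $n$ points has a weight $w_a>0$, and its distance to a point $x$ is $f_a(x)=|x-a|/w_a$. The *region* of $a$ consists of the points for which $a$ is a nearest site. These regions form the *multiplicatively weighted Voronoi diagram* $V(S)$. For distinct weights, the *bisector* $\beta_{ab}=\{f_a=f_b\}$ is a circle. Let $k$ count the vertices, edges and faces of $V(S)$, so that $n\le k=O(n^2)$. We ask whether $V(S)$ can be built in time close to $k$.

There are two obstacles. First, the diagram of a subset of the sites can be far larger than $V(S)$, which defeats incremental and divide-and-conquer methods. Second, regions can be disconnected, and an arc of a bisector can be correct at both ends but interrupted in the middle. This defeats the usual way of walking from vertex to vertex.

### 1.1 Related Work

Aurenhammer and Edelsbrunner [2] gave a worst-case optimal $O(n^2)$-time algorithm in 1984. Held and de Lorenzo [15] point out that it remains quadratic when the output is small, and their own wavefront algorithm takes $O(n^2\log n)$ time. For *random* weights, Har-Peled and Raichel [14] obtain expected size $O(n\log^2 n)$ and expected time $O(n\log^3 n)$. One can also extract the diagram from a three-dimensional power diagram (see de Castro et al. [6]), but the cost then depends on the size of that diagram rather than on $k$. Approximate diagrams are studied by Gudmundsson et al. [13]. We know of no earlier subquadratic exact algorithm for arbitrary weights, even when $k=O(n)$.

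Our analysis charges each failed check of a tentative feature to a newly found true feature. Dobkin, Edelsbrunner and Yap [11] use this accounting for probing polytopes, and Dickerson, Eppstein and Goodrich [10] use it to recover ordinary Voronoi diagrams from nearest-neighbor queries. In those settings, convexity lets correct vertices certify the edges between them. Papadopoulou [17] gives a local-to-global theorem for abstract Voronoi diagrams with connected regions. We need such a statement for disconnected regions.

Cheng, Mo and Ding [8] recently gave a near-linear algorithm for Euclidean bichromatic closest pairs in three dimensions. Three ideas in Section 2 are theirs: dropping a product of two squared distances to obtain a planar query, charging failures of that test to "markings," and forbidding a zigzag of five nearly tight pairs. We adapt these ideas to weighted distances and online queries, and we prove all the statements that we need.

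### 1.2 Our Results

Our main result is that $V(S)$ can be built with $O(k)$ *transition probes* and $O(k\,\mathrm{polylog}\,n)$ further expected time (Theorem 7). A transition probe looks along a curve for some point, not necessarily the first, at which the nearest site changes in a prescribed way.

For $B$-bit integer input, this gives expected time $k\cdot2^{O(\sqrt B)}$ (Theorem 8). When $B=O(\log n)$, this matches the output size up to a factor $n^{o(1)}$. For arbitrary reals we do not reach an almost-linear bound. There we obtain $O(n^{2/3+\varepsilon}k^{2/3})$ (Theorem 9), which is subquadratic whenever $k=O(n^{2-c})$ for a constant $c>0$.

We assume general position: the weights are distinct, no point is equidistant from four sites, no two bisectors $\beta_{ab},\beta_{ac}$ are tangent, and no vertex lies on a segment joining two sites. Algebraic operations of constant degree take constant time on real input and $B^{O(1)}$ time on $B$-bit input.

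## 2 An Online Structure for Weighted Nearest-Neighbor Queries

In this section we answer $m$ online queries, each to within a factor $1+2^{-D}$, in total time $(n+m)2^{O(\sqrt D)}$. Site coordinates and weights are integers of absolute value less than $2^D$. Queries lie in the same box and are algebraic points of constant degree with $O(D)$-bit descriptions.

We treat points as complex numbers. Let $\eta>0$ be a sufficiently small absolute constant. The constants hidden in error terms such as $O(\eta)$ do not depend on $\eta$.

**Separating Queries from Sites.** As in a well-separated pair decomposition [5], call two equal dyadic squares *separated* if their side is at most $\eta$ times the distance between their centers. A *root pair* is a separated pair of squares whose parents are not separated. If $|x-s|\ge1/2$, some root pair $(I_0,J_0)$ with side between $\eta/8$ and $2^D$ has $x\in I_0$ and $s\in J_0$. Each point belongs to $O(D)$ such pairs. At most one site is within distance less than $1/2$ of a query, and we find it by rounding.

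It therefore suffices to treat one root pair, with queries in $I_0$ and sites in $J_0$. For the analysis, scale so that the two centers are at distance $1$. The dyadic subsquares of level $i$ then have side $\rho_i=2^{-i}\rho_0$, where $\rho_0\le\eta$, and all query–site distances are $1+O(\eta)$. Define the *slack*
$$g(x,s)=\ln\frac{f_s(x)}{\min_{s'\in J_0}f_{s'}(x)}\ \ge 0 .$$

**A Planar Lower Bound.** For $p,x\in I_0$ and $q,s\in J_0$, put
$$\xi_{pq}(x,s)=\frac{x-p}{x-q}\cdot\frac{q-s}{p-s}.$$
Expanding shows that $(x-s)(p-q)=(x-q)(p-s)(1-\xi)$, where $\xi=\xi_{pq}(x,s)$. Hence
$$f_s(x)^2=\frac{|x-q|^2\,|p-s|^2}{|p-q|^2\,w_s^2}\,\bigl(1-2\,\mathrm{Re}\,\xi+|\xi|^2\bigr).\tag{1}$$

Let $p,q$ be the centers of squares $I\ni x$ and $J\ni s$ of levels $i$ and $j$. Let $\lambda_{IJ}(x,s)$ be the right side of (1) without the term $|\xi|^2$. Since $|\xi|\le\rho_i\rho_j$,
$$\lambda_{IJ}(x,s)\le f_s(x)^2\le e^{2\rho_i^2\rho_j^2}\,\lambda_{IJ}(x,s).\tag{2}$$

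Up to a positive factor independent of $s$, the value $\lambda_{IJ}(x,s)$ is an affine function of the planar point $(x-p)/(x-q)$. Minimizing it over a set of sites is thus a query to a lower envelope of planes. Chan's structure [7] supports these queries, along with insertions and deletions, in polylogarithmic amortized time.

**Answering a Query.** For each level $j=0,\dots,D$, each site $s$ keeps its own partition of $I_0$ into dyadic squares, initially $\{I_0\}$. For $J$ of level $j$, *bucket* $(I,J)$ holds the sites of $J$ whose $j$th partition contains $I$. Each bucket is stored in Chan's structure.

Given $x$, the *key* of $J$ is the minimum of $\lambda_{IJ}(x,s)$ over all squares $I\ni x$ and all sites $s$ in bucket $(I,J)$. It takes $O(D)$ bucket queries to compute, and it is a lower bound on $f_s(x)^2$ for every $s\in J$.

We start a priority queue with $J_0$ and repeat the following steps.

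1. Extract the square $J$ of smallest key. Let the key be attained by $s$ in bucket $(I,J)$, with levels $(i,j)$.
2. If $i=D$ or $j=D$, return $s$.
3. Otherwise, *mark* $(x,s)$ at level $(i,j)$. Replace $I$ by its four children in the $j$th partition of $s$, and put the nonempty children of $J$ in the queue.

Just before each extraction, the squares in the queue cover all sites. So the extracted key is at most the squared nearest distance, and (2) gives $g(x,s)\le\rho_i^2\rho_j^2$. In particular, the returned site is accurate enough. The total time is $D^{O(1)}$ times the number of sites, queries and marks.

**Counting the Marks.** Fix $(i,j)$ and put $\delta=\rho_i^2\rho_j^2$. Let $G$ be the bipartite graph of marks at this level, and let $|G|$ be its number of edges. Every edge has slack at most $\delta$. The neighbors of a site lie in distinct level-$i$ squares, because each square is split at most once in its partition. The neighbors of a query lie in distinct level-$j$ squares, because each square is extracted at most once for that query.

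A *corner* is a path $x'$–$s$–$x$–$s'$ with $x'\ne x$ and $s'\ne s$. Its *value* is $\xi=\xi_{xs}(x',s')$. For any two queries and two sites, (1) and the definition of $\xi$ give
$$\begin{aligned}\ln|1-\xi|&=g(x',s')+g(x,s)-g(x',s)-g(x,s'),\\ |\xi|&=(1+O(\eta))\,|x'-x|\,|s'-s|.\end{aligned}\tag{3}$$

**Lemma 1.** *There is a subgraph $H$ of $G$, with $|G|=O(D^2)(|H|+n+m)$, in which every corner satisfies $\delta=O(\eta|\xi|^2)$ and $g(x',s')=(1+O(\eta))|\xi|^2/2$.*

**Proof.** Color the squares of each level by their grid coordinates modulo $\lceil2/\eta\rceil+1$. Distinct squares of one level and color are at least $2/\eta$ side lengths apart. Keep the edges with the most common pair of colors at levels $(i,j)$, obtaining a graph $G_1$ with $|G|=O(|G_1|)$.

Every corner of $G_1$ has $\delta=O(\eta^4|\xi|^2)$. Since $g(x',s')\ge0$, equation (3) gives $|1-\xi|^2\ge1-4\delta$. Therefore
$$\mathrm{Re}\,\xi\le|\xi|^2\quad\text{for every corner of }G_1.\tag{4}$$

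Any set of more than $2^t$ planar points contains an angle greater than $(1-1/t)\pi$ [12]. So there is a constant $K$ such that any $K$ points contain an angle of at least $\pi-\eta$.

For each query $x$, visit the subsquares of $J_0$ from level $j$ up to level $0$. While the current square contains $K$ unused neighbors of $x$, use up $K$ of them and find such an angle $s^-ss^+$ among them. Select the edge $(x,s)$, and call $s^\pm$ its *supports*. This happens at most three times per square, and fewer than $K$ neighbors of $x$ remain unused.

Classify each selected edge by the level and color of its square and by which of the three selections it was. Keep the largest of these $O(D)$ classes. Then apply the same procedure to the remaining graph with queries and sites exchanged. The result $H$ satisfies the size bound. In a corner $x'$–$s$–$x$–$s'$ of $H$, the middle edge has supports $s^\pm$ and $x^\pm$, whose edges lie in $G_1$, with
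$$|s^\pm-s|\le\eta|s'-s|,\qquad|x^\pm-x|\le\eta|x'-x|.$$

Write $\xi_{xs}(y,t)=X(y)Y(t)$, as in its definition. Let $u,u^\pm$ be the unit vectors in the directions of $X(x'),X(x^\pm)$. Let $v,v^\pm$ be the unit vectors in the directions of the conjugates of $Y(s'),Y(s^\pm)$. Then $\mathrm{Re}\,\xi=|\xi|\langle u,v\rangle$. Apply (4) to the corners that use a support. With $\kappa=2\eta|\xi|$, we get, for all choices of signs,
$$\langle u^\pm,v^\pm\rangle\le\kappa,\qquad\langle u,v^\pm\rangle\le\kappa,\qquad\langle u^\pm,v\rangle\le\kappa.$$

The supports form nearly straight angles, so $u^++u^-$ and $v^++v^-$ have length $O(\eta)$. It follows that $v^+$ and $v^-$ are within $O(\eta)$ of the two opposite unit normals of $u^+$.

The vector $z=u^++u^-$ is perpendicular to $u^+-u^-$. Unless it is zero, it therefore points within $O(\eta)$ of $v^+$ or $v^-$. Its inner product with that vector is at most $2\kappa$, so $|z|\le4\kappa$. In the same way, $|v^++v^-|\le4\kappa$.

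Consequently $|\langle u,v^+\rangle|$, $|\langle u^+,v^+\rangle|$ and $|\langle u^+,v\rangle|$ are all at most $5\kappa$. The first two bounds show that $u$ is within $O(\kappa)$ of $\pm u^+$, and the third then gives $|\langle u,v\rangle|=O(\kappa)$. Thus $|\mathrm{Re}\,\xi|=O(\eta|\xi|^2)$, so $\ln|1-\xi|=(1+O(\eta))|\xi|^2/2$. Equation (3) completes the proof. ∎

**Lemma 2.** *The graph $H$ has no walk $s_2$–$x_1$–$s_0$–$x_0$–$s_1$–$x_2$ with $x_1\ne x_0$, $s_1\ne s_0$, and*
$$|x_2-x_1|\le\eta|x_1-x_0|,\qquad|s_2-s_1|\le\eta|s_1-s_0|.$$

**Proof.** Suppose that it does. For $a,b\in\{1,2\}$, put $\xi_{ab}=\xi_{x_0s_0}(x_a,s_b)$. Then $\xi_{ab}=(1+O(\eta))\xi_{11}$ and $\xi_{22}=\xi_{12}\xi_{21}/\xi_{11}$. Let $r=|\xi_{11}|$ and $Q=r^2/2$, and write $\approx$ for equality up to $O(\eta Q)$.

By Lemma 1, the five edges have slack $\approx0$. The three corners of the walk give
$$g(x_1,s_1)\approx g(x_0,s_2)\approx g(x_2,s_0)\approx Q.$$
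By (3), $\ln|1-\xi_{11}|\approx Q$ and $\ln|1-\xi_{12}|\approx\ln|1-\xi_{21}|\approx-Q$. Since $|1-\xi|^2=1-2\,\mathrm{Re}\,\xi+|\xi|^2$, we obtain
$$\mathrm{Re}\,\xi_{11}\approx0,\qquad\mathrm{Re}\,\xi_{12}\approx\mathrm{Re}\,\xi_{21}\approx r^2.$$

After conjugating all four numbers if necessary, write $\arg\xi_{ab}=\pi/2-\theta_{ab}$ with $\theta_{ab}=O(\eta)$. Then $\theta_{11}=O(\eta r)$, while $\theta_{12}$ and $\theta_{21}$ are $(1+O(\eta))r$. Therefore
$$\theta_{22}=\theta_{12}+\theta_{21}-\theta_{11}=(2+O(\eta))r.$$
This gives $\mathrm{Re}\,\xi_{22}\approx4Q$, and hence $\ln|1-\xi_{22}|\approx-3Q$. But (3) gives $\ln|1-\xi_{22}|\approx g(x_2,s_2)-2Q$. So $g(x_2,s_2)\approx-Q$, which is impossible because slacks are nonnegative. ∎

**Lemma 3.** $|H|=(n+m)2^{O(\sqrt D)}$.

**Proof.** Around each point $p$, draw a polar grid with radii $(1+\eta/4)^t$, for integers $t$, and with $\lceil8\pi/\eta\rceil$ equal angles. Call its cells the *sectors of $p$*. Points $z,z'$ in one sector satisfy $|z-z'|\le\eta|z-p|$.

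Distinct vertices of $H$ with a common neighbor are at distance between $\rho_D$ and $2\rho_0$. Thus, for each vertex, the vertices that share a neighbor with it lie in at most $h=O(D)$ of its sectors. Put $d=\lfloor\sqrt h\rfloor+1$.

There is a constant $C\ge2$ such that every set $P$ of at least two points has a member with at least $|P|/C$ points of $P$ in one of its sectors. Indeed, one endpoint of a diameter is at least half a diameter away from half the points, and those points occupy $O(1)$ of its sectors. Iterating gives the following.

(∗) If $|P|\ge C^d$, there are nonempty sets $P=P_0\supset\dots\supset P_d$, points $p_t\in P_{t-1}$, and sectors $\sigma_t$ of $p_t$, such that $P_t\subset\sigma_t$.

For $z\in P_d$ and $t<t'$, we have $|z-p_{t'}|\le\eta|z-p_t|$. So $p_1,\dots,p_d$ lie in distinct sectors of $z$. It follows that, in any set $N$, fewer than $C^d$ points $z$ have the property that $N$ meets fewer than $d$ sectors of $z$. Otherwise we could apply (∗) to those points.

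For a site $s$ and a sector $\sigma$ of $s$, let $N_\sigma(s)$ consist of the neighbors of $s$ that have a neighbor in $\sigma$. Call an edge $(x,s)$ *poor* if, for some $\sigma$, the set $N_\sigma(s)$ contains $x$ and meets fewer than $d$ sectors of $x$. By the preceding paragraph, there are at most $hC^dn$ poor edges.

Suppose that a query $x_0$ has $C^d$ edges that are not poor, and apply (∗) to their sites. Let $U_t$ be the set of sectors of $x_0$ that contain a neighbor of a site in $P_t$. Then $U_t\subset U_{t-1}$. Since $x_0\in N_{\sigma_t}(p_t)$, that set meets at least $d$ sectors of $x_0$, all of them in $U_{t-1}$.

None of these sectors is in $U_t$. Otherwise one sector of $x_0$ would contain both a query $x_1$, adjacent to $s_0=p_t$ and to some $s_2\in\sigma_t$, and a query $x_2$, adjacent to some $s_1\in P_t\subset\sigma_t$. This is the walk excluded by Lemma 2.

Hence $|U_0|\ge d^2>h$, a contradiction. We conclude that $|H|\le hC^dn+C^dm$. ∎

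Summing over the $O(D^2)$ pairs of levels and over the root pairs proves the following.

**Theorem 4.** *Under the input assumptions of this section, any $m$ online weighted nearest-neighbor queries can be answered to within a factor $1+2^{-D}$ in total time $(n+m)2^{O(\sqrt D)}$.*

## 3 Constructing the Diagram with Transition Probes

We now work on the sphere obtained by adding a point at infinity, where heavier sites count as nearer. Each set $\{f_a<f_b\}$ is then an open disk. A point of $\beta_{ab}$ is *valid* if $a$ and $b$ are nearest sites there.

A *transition probe* takes an open curve $\gamma$ and a red–blue coloring of the sites, in one of two forms:

- $\gamma$ is the segment between a red site and a blue site.
- $\gamma$ is an arc of $\beta_{ab}$ that is valid near one end and invalid near the other, and only $a$ and $b$ are red.

It returns a point of $\gamma$ with nearest sites of both colors, together with all its nearest sites. In the first case this point lies inside an edge of $V(S)$, and in the second it is a vertex.

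**Overview of the Algorithm.** We collect points that are known to lie on $V(S)$. To *record* a point, we insert it into a cyclically sorted list on $\beta_{ab}$ for each pair $a,b$ of its nearest sites. The open arcs between consecutive points of a list are *gaps*. The nearest sites of a recorded point tell us, in constant time, whether an incident gap is valid near that point.

We begin by connecting the sites. Color one site red and the others blue. While a blue site remains, probe the segment from the first red site to it, record the result, and recolor the result's blue nearest site red. After $n-1$ probes, the pairs with nonempty lists form a connected graph on $S$.

Each site $a$ keeps a set $\mathcal A_a$ of *accepted* closed arcs, initially empty. We keep a queue of unprocessed gaps. When a newly recorded point splits a gap, we remove that gap from the queue and from the sets $\mathcal A_a$, and we queue the new gaps. A gap $\gamma\subset\beta_{ab}$ is processed as follows.

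1. If $\gamma$ is invalid near both ends, discard it from the queue.
2. If it is valid near exactly one end, probe it and record the resulting vertex.
3. If it is valid near both ends, look for an arc $\gamma'\in\mathcal A_a$ containing a point $z$ with $f_b(z)<f_a(z)$. Do the same with $a$ and $b$ exchanged.
   - If such an arc exists, then $z$ is invalid. Probe the part of $\gamma'$ between one end and $z$, and record the resulting vertex. The gap $\gamma$ stays in the queue unless it is split.
   - Otherwise, move $\gamma$ from the queue to both $\mathcal A_a$ and $\mathcal A_b$, adding its endpoints.

We stop when the queue is empty. An accepted arc has not been verified, and it may later be split.

**Running Time.** Every vertex returned in steps 2 and 3 lies inside a gap, so it is new. We therefore record $O(k)$ points and create $O(k)$ gaps. Each step records a vertex or removes a gap from the queue, so there are $O(k)$ steps.

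To implement step 3, we need the following invariant: *two arcs of $\mathcal A_a$ meet only at common endpoints.* This is clear for arcs on the same bisector. Suppose that we accept $\gamma\subset\beta_{ab}$ and that it meets an accepted arc $\gamma'\subset\beta_{ac}$ at $z$, where $c\ne b$. The bisectors cross transversally, and $\gamma'$ avoids $\{f_b<f_a\}$, so $z$ is an endpoint of $\gamma'$. Then $z$ is recorded and has $a$ as a nearest site. Since $f_b(z)=f_a(z)$, it is also in the list of $\beta_{ab}$, and hence is an endpoint of $\gamma$.

Inversion about $a$ turns each set $\{f_b<f_a\}$ into an ordinary open disk, and it turns $\mathcal A_a$ into a set of non-crossing circular arcs. Step 3 thus reduces to finding the arc nearest to the center of a disk.

For this we use a result of Kaplan et al. [16]. It applies to any family of continuous bivariate functions of constant description complexity whose subfamilies have lower envelopes of linear complexity. It supports updates in polylogarithmic amortized expected time, and finds the lowest function at a point in polylogarithmic time.

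Distance functions of non-crossing circular arcs form such a family [18]. Shared endpoints and ties are handled by trimming and perturbing the arcs symbolically. Arcs present at different times may cross, so we use the logarithmic method [3]. Each of its $O(\log n)$ groups is built from arcs present at one time, and afterwards undergoes only deletions. Each step of our algorithm therefore takes polylogarithmic amortized expected time, apart from its probe.

**Correctness.** Consider the final state as an abstract graph, whose *nodes* are the recorded points and whose edges are the accepted arcs. We do not yet know that this graph is plane.

Every gap that is valid near one end is now valid near both, and has been accepted. So the arcs incident to a node agree with $V(S)$ near that node. Together with the invariant, this shows that $\mathcal A_a$ is a union of disjoint simple closed curves. Each curve has a consistent side on which $a$ locally beats the other site defining each arc. Call the closed topological disk on that side a *cell* with *label* $a$.

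Let $\Gamma$ be a connected component of the graph, and let $S_\Gamma$ be the set of labels of its cells.

**Lemma 5.** *The arcs of $\Gamma$ form exactly the edges of $V(S_\Gamma)$.*

**Proof.** Glue the cells of $\Gamma$ along their common arcs. Each arc has one cell on each side, and the two or three cells at a node fill a neighborhood of it. We obtain a compact connected surface whose natural map to the sphere is a local homeomorphism. Such a map is a covering, and hence a homeomorphism. Thus the cells tile the sphere.

Fix $c\in S_\Gamma$. Call a cell with label $d$ *beaten* if it contains a point where $f_c<f_d$. It suffices to show that no cell is beaten.

Near a node of a cell labeled $c$, choose an interior point $y$ of that cell at which $c$ is the nearest site of $S$ and all distances are distinct. If beaten cells exist, choose one, $F$, whose label $d$ minimizes $f_d(y)$. The open disk $E=\{f_c<f_d\}$ contains both $y$ and a point of $F$, while $y\notin F$. Take a path in $E$ from that point to $y$, and let $z$ be its last point in $F$.

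The site $d$ is nearest at every node of $F$, so none of these nodes lies in $E$. Hence $z$ is interior to a boundary arc $e\subset\beta_{dd'}$ of $F$. The intersection of the circle $\beta_{dd'}$ with the disk $E$ is connected. It contains $z$ and contains no endpoint of $e$, so
$$\beta_{dd'}\cap E\subset e\subset F.$$

The cell across $e$ is also beaten at $z$, so our choice of $F$ gives $f_d(y)<f_{d'}(y)$. Just after $z$, however, the path is outside $F$, and there $f_{d'}<f_d$. The path must therefore meet $\beta_{dd'}$ again, inside $E$. That point lies in $F$, contradicting the choice of $z$. ∎

**Lemma 6.** *The accepted arcs form exactly the edges of $V(S)$.*

**Proof.** Every pair with a nonempty list has an accepted arc. By the initial probes, the sets $S_\Gamma$ therefore cover $S$, and we can order the components so that each one after the first shares a label with an earlier one.

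Suppose inductively that the earlier components form $V(T)$, where $T$ is their set of labels. Let the next component $\Gamma$ share the label $a$. Let $U$ be the open set where some site of $T$ is strictly nearer than $a$, and define $U'$ in the same way for $S_\Gamma$.

By the induction hypothesis and Lemma 5, the boundaries of $U$ and $U'$ consist of curves of $\mathcal A_a$ from different components. These boundaries are therefore disjoint. Each curve contains a node, where $a$ is nearest among all sites, and such a node lies in neither $U$ nor $U'$. Since each curve is connected, $\partial U$ avoids $\overline{U'}$ and $\partial U'$ avoids $\overline U$.

It follows that $U\cap U'$ has empty boundary. It does not contain $a$, so it is empty. Thus $\overline U$ and $\overline{U'}$ are disjoint.

The diagram $V(T\cup S_\Gamma)$ consequently agrees with $V(T)$ on $\overline U$ and with $V(S_\Gamma)$ on $\overline{U'}$, and all other points belong to $a$. The edges of the two smaller diagrams lie in $\overline U$ and $\overline{U'}$, respectively. Their union is therefore the edge set of $V(T\cup S_\Gamma)$, which completes the induction. ∎

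A final plane sweep over the arcs assembles the faces in $O(k\log k)$ time.

**Theorem 7.** *The diagram $V(S)$ can be constructed with $O(k)$ transition probes and $O(k\,\mathrm{polylog}\,n)$ additional expected time.*

## 4 Probes for Integer Sites

Suppose that all coordinates and weights are $B$-bit integers, so that $\log n=O(B)$. Every probed curve and each of its endpoints is defined by a constant number of sites. For a segment endpoint or a recorded point this is immediate. For the point $z$ in step 3, we take the point of the arc nearest to the disk center in the inverted picture.

We use a standard root bound [4]: a nonzero algebraic number of constant degree, defined by polynomials with $O(B)$-bit coefficients, has absolute value between $2^{-O(B)}$ and $2^{O(B)}$. This has two consequences.

First, at a point of constant degree with an $O(B)$-bit description, two unequal weighted distances differ by a factor of at least $1+2^{-O(B)}$. So Theorem 4, with a suitable $D=O(B)$, returns an exact nearest site.

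Second, for a probed curve $\gamma$, let $Z$ consist of its ends and its intersections with the bisectors that do not contain it. Distinct points of $Z$ are at least $\mu=2^{-O(B)}$ apart, and $\gamma$ has length $2^{O(B)}$.

We implement a probe by bisection. Start with points $u,v\in\gamma$ within distance less than $\mu$, along $\gamma$, of its two ends. Their nearest sites have different colors. Repeatedly query a point between $u$ and $v$, and keep the half whose reported sites $c,c'$ have different colors. On a circular arc, we choose these points by projecting dyadic points radially from a square around the center. After $O(B)$ steps, all at points with $O(B)$-bit descriptions, the arc $uv$ is shorter than $\mu$.

By continuity, $f_c=f_{c'}$ at some point $z$ of this arc. The bisector $\beta_{cc'}$ does not contain $\gamma$: no bisector contains a segment, and in the second form of probe exactly one of $c,c'$ is $a$ or $b$. So $z\in Z$, and it is the only point of $Z$ on the arc.

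Thus $c$ remains nearest from $u$ to $z$, and both $c$ and $c'$ are nearest at $z$. General position identifies the full set of nearest sites. It is $\{c,c'\}$ for a segment and $\{a,b,c,c'\}$, a set of three sites, for an arc of $\beta_{ab}$.

The whole construction makes $O(kB)$ nearest-neighbor queries. Theorems 4 and 7 now give our main bound.

**Theorem 8.** *For sites in general position with $B$-bit integer coordinates and weights, $V(S)$ can be constructed in $k\cdot2^{O(\sqrt B)}$ expected time. For $B=O(\log n)$, this is $k\cdot2^{O(\sqrt{\log n})}$.*

## 5 Probes for Real Sites

For real input, bisection need not terminate quickly, so we use random sampling in the manner of Clarkson and Shor [9]. Under the lifting $x\mapsto(x,|x|^2)$, each $f_c^2$ extends to an affine function $h_c$ on $\mathbb R^3$. Reporting the sites with $h_c(y)<t$, or with $h_c(y)\le t$, is a halfspace reporting query in $\mathbb R^4$. For $n\le M\le n^2$, Agarwal and Matoušek [1] answer such queries after $O(M^{1+\varepsilon})$ preprocessing, in time $O(nM^{-1/2}\log n)$ plus the output size.

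Form $S=R_0\supset R_1\supset\dots\supset R_\ell=\emptyset$ by keeping each site with probability $1/2$ at each step, and preprocess every $R_i$. There are only $O(n^4)$ distinct halfspace ranges. So, with high probability, $\ell=O(\log n)$ and every range that misses $R_{i+1}$ contains $O(\log n)$ sites of $R_i$. Only the running time depends on this event.

We find the nearest distance at a point by going from $R_\ell$ to $R_0$, each time reporting the sites that beat the current best. One last query, with a closed halfspace, reports all nearest sites.

A probed curve $\gamma$ lifts to an arc of a conic in a plane $\Pi$. For $i=\ell,\dots,0$, we maintain:

- a subarc $\gamma_i$ whose nearest sites are all red near one end and all blue near the other;
- a triangle $\Delta_i\subset\Pi$ containing its lift;
- for $i<\ell$, a site $c_i\in R_i$ that minimizes $h_c$ over $R_i$ throughout $\Delta_i$.

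Initially $\gamma_\ell=\gamma$, and $\Delta_\ell$ is any triangle containing its lift.

A site of $R_i$ that beats $c_{i+1}$ somewhere in $\Delta_{i+1}$ also beats it at a corner. Three reporting queries therefore find all $O(\log n)$ such sites. In the first step we take all of $R_{\ell-1}$ instead. We compute and triangulate the minimization diagram of these sites and $c_{i+1}$ within $\Delta_{i+1}$. The triangles cut $\gamma_{i+1}$ into $O(\log n)$ pieces.

We find the nearest sites in $S$ at each cut point. If some cut point has both colors, we return it. Otherwise some piece has different colors near its two ends. This piece, its triangle and the triangle's site become $\gamma_i$, $\Delta_i$ and $c_i$. We must return before completing level $0$, since otherwise one site would be nearest along all of $\gamma_0$.

A probe thus takes $O(nM^{-1/2}\,\mathrm{polylog}\,n)$ expected time. We choose $M=\min\{n^2,(nk)^{2/3}\}$, starting with the guess $k=n$ and rebuilding whenever the number of probes forces the guess to double. Since $k=O(n^2)$, the additional time in Theorem 7 is absorbed.

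**Theorem 9.** *For real weighted sites in general position and any fixed $\varepsilon>0$, $V(S)$ can be constructed in $O(n^{2/3+\varepsilon}k^{2/3})$ expected time.*

## 6 Conclusion and Open Problem

Multiplicatively weighted Voronoi diagrams admit output-sensitive construction, and for polynomially bounded integer input the time is almost linear in the output size. Bounded precision enters only through the implementation of the probes. It remains open whether transition probes can be answered in polylogarithmic amortized time for arbitrary real sites. By Theorem 7, that would give an $O(k\,\mathrm{polylog}\,n)$-time algorithm.
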